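\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ch}{\mathrm{ch}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{A short proof of the $3$-facial $11$-colourability of plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $3$-facial colouring of a plane graph, vertices that are at most three
steps apart along a face get different colours. Havet, Sereni and
\v{S}krekovski showed that eleven colours are always enough, using
twenty-four reducible configurations and five discharging rules. We give a
self-contained proof with four configurations and two rules, in which a
short averaging argument replaces the case analysis of large faces.

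\medskip\noindent
\textbf{Keywords:} plane graph, facial colouring, cyclic colouring, discharging.
\end{abstract}

\section{Introduction}\label{sec:int}

A \emph{facial segment} of a plane graph is a subwalk of a boundary walk of
a face. A vertex colouring is \emph{$\ell$-facial} if distinct vertices
joined by a facial segment with at most $\ell$ edges never share a colour.
Kr\'al', Madaras and \v{S}krekovski~\cite{KMS} defined these colourings and
made the following conjecture.

\begin{conjecture}[Kr\'al', Madaras and \v{S}krekovski]\label{conj}
For an $\ell$-facial colouring of a plane graph, $3\ell+1$ colours always
suffice.
\end{conjecture}

That many colours are needed for the graph obtained from $K_4$ by turning
the three edges at one vertex into paths of length $\ell$. The case $\ell=1$
is the Four Colour Theorem, and to our knowledge no larger case is settled.

Facial colourings generalise the \emph{cyclic} colourings of Ore and
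Plummer~\cite{OP}, in which all the vertices of each face get different
colours. The Cyclic Colouring Conjecture asks for
$\lfloor 3\Delta^*/2\rfloor$ colours when the faces have size at most
$\Delta^*$. It holds for $\Delta^*=3$ by the Four Colour Theorem, for
$\Delta^*=4$ by Borodin~\cite{Bor}, and for $\Delta^*=6$ by Hebdige and
Kr\'al'~\cite{HK}. Conjecture~\ref{conj} would give the case
$\Delta^*=2\ell+1$.

For $\ell$-facial colourings, the upper bounds
$\lfloor 18\ell/5\rfloor+2$ and $\lfloor 7\ell/2\rfloor+6$ were obtained
in~\cite{KMS} and~\cite{HKSS}, respectively. For $\ell=3$ the former equals
$12$. Havet, Sereni and \v{S}krekovski~\cite{HSS} saved one colour, which
also gives the bound $11$ for cyclic colourings with $\Delta^*=7$.

\begin{theorem}[Havet, Sereni and \v{S}krekovski]\label{thm}
Eleven colours suffice for a $3$-facial colouring of any plane graph.
\end{theorem}

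We give a shorter proof of this theorem. As in~\cite{HSS}, we apply
discharging to a smallest counterexample, but we pay for the triangles
differently. In~\cite{HSS} each triangle is paid entirely by the adjacent
faces, and this leads to a long analysis of the faces of size $7$. Here a
triangle is paid mostly by its own vertices of degree at least four, and we
show that a triangle with no such vertex is never adjacent to a face of
size $7$. The expenses of a large face can then be bounded by averaging
along its boundary.

Several ingredients come from earlier work. Lemmas~\ref{lem:basic}
and~\ref{lem:weight} and the first assertion of (C1) below are essentially
from~\cite{KMS}. Contracting one or two paths and finishing greedily is the
reduction method of~\cite{HSS}, and (C1)--(C3) are close relatives of
configurations used there. Lemma~\ref{lem:skew} and the comparison of lists
on a triangle in (C4) have counterparts for cyclic colourings
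in~\cite{HK}. The second assertion of (C4) plays the role of configuration
(L24) of~\cite{HSS}, and a similar recolouring step is used for edge
colourings in~\cite{HLS}. We prove all these statements in full.

Section~\ref{sec:prop} describes the structure of a smallest counterexample,
and Section~\ref{sec:proof} shows that there is none.

\section{Properties of $(3,11)$-minimal graphs}\label{sec:prop}

Loops and parallel edges are allowed. We write $d(v)$ for the degree of a
vertex and $|f|$ for the size of a face. The terms \emph{$k$-vertex},
\emph{$(\ge k)$-vertex}, \emph{$k$-face} and so on refer to these numbers.
A face is \emph{small} if its size is at most $5$, and \emph{large} if its
size is at least $7$. Faces with a common edge are \emph{adjacent}.

Two distinct vertices \emph{see} each other if a facial segment of length at
most $3$ joins them. To \emph{colour} a set of vertices is to give them
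colours from $\{1,\dots,11\}$ so that vertices that see each other get
different colours. Contracting a non-loop edge just erases it from the
boundary walks. So two vertices that see each other still do after a
contraction, unless they have been merged.

Suppose that Theorem~\ref{thm} fails. From now on, $G=(V,E)$ is a
\emph{$(3,11)$-minimal graph}, that is, a counterexample that minimises
$|V|+|E|$. It is clearly connected.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item Every cycle of $G$ of length at most $7$ bounds a face.
\item $G$ is simple and $2$-connected. In particular, its faces are bounded
by cycles.
\item The sizes of two adjacent faces add up to at least $10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that such a cycle $C$, possibly of length $1$ or $2$, has edges
both inside and outside. Colour the two graphs obtained by deleting the
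inside and the outside, respectively. In both, $C$ bounds a face, so its
vertices get different colours. After a permutation of colours, the two
colourings agree on $C$, and together they colour $G$.

(ii) By (i), a loop or a pair of parallel edges bounds a face. Deleting the
loop, or one edge of the pair, does not stop any vertex from seeing another.
So $G$ is simple by minimality.

Suppose that $v$ is a cut vertex. Some face meets $v$ twice, and a closed
curve through this face and $v$ splits $G$ into smaller graphs $G_1,G_2$
that share only $v$. The boundary walk of this face is a concatenation
$W_1W_2$, where $W_i$ is a boundary walk of $G_i$ from $v$ to $v$. Every
other boundary walk of $G$ is one of $G_1$ or of $G_2$. Let $S_i$ be the set
of vertices other than $v$ that occur within two steps of the start or the
end of $W_i$, so $|S_i|\le4$. Two vertices that see each other in $G$ either
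do so in some $G_i$, or lie one in $S_1$ and one in $S_2$. Colour $G_1$ and
$G_2$. Since $1+4+4\le11$, we can permute the colours of $G_2$ so that the
colourings agree on $v$ and no colour appears on both $S_1$ and $S_2$. This
colours $G$.

(iii) Otherwise, deleting a common edge creates a face of size at most $7$,
whose vertices all see one another. A colouring of the new graph is then a
colouring of $G$.
\end{proof}

The \emph{weight} of a vertex $v$ is the following sum over the faces at $v$:
\[
w(v)=\sum_{f\ni v}\bigl(\min(|f|,7)-2\bigr).
\]

\begin{lemma}\label{lem:weight}
Each vertex $v$ sees at most $w(v)$ vertices, and $V\setminus\{v\}$ can be
coloured. Consequently $w(v)\ge11$ and $d(v)\ge3$.
\end{lemma}

\begin{proof}
Along an incident face $f$, the vertex $v$ sees $\min(|f|,7)-1$ vertices,
and each of its $d(v)$ neighbours is counted on two faces. This gives the
bound. To colour $V\setminus\{v\}$, contract an edge $uv$, colour the
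resulting graph, and give $u$ the colour of the new vertex. If $w(v)\le10$,
which is the case when $d(v)=2$, then a colour is left for $v$.
\end{proof}

We shall use the following consequences of these two lemmas freely.
\begin{itemize}
\item Two edges with a common end lie together on at most one face, and on
exactly one if that end is a $3$-vertex.
\item Every face adjacent to a $3$-face is large.
\item A $3$-vertex has weight $11$ if it lies on a $3$-face, at most $12$ if
it lies on a $4$-face, and at most $13$ if it lies on a $5$-face.
\item If a $3$-vertex lies on two small faces, then both are $5$-faces and
its weight is $11$.
\end{itemize}

A path of length $2$ or $3$ is \emph{skew} if it is not a facial segment and
no $3$-face contains two of its edges. For example, a path of length $3$ is
skew if its first two edges lie on one $(\ge4)$-face and its last two edges
lie on another $(\ge4)$-face.

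\begin{lemma}\label{lem:skew}
The ends of a skew path do not see each other.
\end{lemma}

\begin{proof}
Suppose that the ends of a skew path $P$ are joined by a path $R$ of length
at most $3$ on the boundary of a face $h$. By Lemma~\ref{lem:basic}(i),
$P\cup R$ is not a cycle, so $P$ and $R$ have a common inner vertex. Cutting
both paths there gives two pairs $(P',R')$ of paths with the same ends and
with one or two edges each. If $P'\ne R'$, then $P'\cup R'$ is a cycle of
length $3$ or $4$, so it bounds a face. As $P$ is skew, $R'$ must have two
edges, and hence this face is $h$. Thus all the edges of $P$ lie on $h$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:red}
Take one or more vertex-disjoint skew paths, and a sequence $u_1,\dots,u_n$
of distinct vertices that includes all their inner vertices and none of
their ends. Define the \emph{saving} of $u_i$ as the number of these paths
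both of whose ends $u_i$ sees, plus the number of vertices $u_j$ with $j<i$
that $u_i$ sees. Then it is impossible that every $u_i$ has saving at least
$w(u_i)-10$.
\end{lemma}

\begin{proof}
Contract each path to a vertex and colour the resulting graph. Give both
ends of each path the colour of the corresponding new vertex, and leave
$u_1,\dots,u_n$ uncoloured. By Lemma~\ref{lem:skew}, this is a colouring of
$V\setminus\{u_1,\dots,u_n\}$. Now colour $u_n,u_{n-1},\dots,u_1$ in this
order. When its turn comes, $u_i$ sees at most $w(u_i)-s_i$ colours, where
$s_i$ is its saving. If this number were always at most $10$, we would
obtain a colouring of $G$.
\end{proof}

Call a $3$-face \emph{cubic} if all its vertices have degree $3$. The next
lemma lists our reducible configurations.

\begin{lemma}\label{lem:conf}
The graph $G$ has the following properties.
\begin{itemize}
\item[\rm(C1)] Let $uv$ be an edge that joins two $3$-vertices and lies on
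no $3$-face, with $w(u)=11$. Then $w(v)\ge13$. If $w(v)=13$, then no vertex
of weight $11$ sees both $u$ and $v$.

\item[\rm(C2)] No large face has a segment $v_1v_2v_3v_4$ of $3$-vertices,
with no edge on a $3$-face, such that $w(v_1),w(v_2)\le12$ and
$w(v_3),w(v_4)\le13$.

\item[\rm(C3)] Let $xyz$ be a $3$-face with $d(x)=3$ and $d(z)=4$, and let
$m\in\{1,2\}$ be its number of $3$-vertices. Then $w(z)\ge12+m$. If equality
holds and $xzp$ is a segment of a $7$-face $f$, then no vertex of $f$ other
than $x$ and $p$ has weight $11$.

\item[\rm(C4)] A cubic $3$-face $x_1x_2x_3$ is adjacent to no $7$-face.
Moreover, if $x_1x_2y_2b$ is a segment of an adjacent face, then
$w(b)\ge12$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{C1.} Let $auvb$ and $a'uvb'$ be segments of the two faces containing
$uv$. The vertices $a,a',b,b'$ are distinct, since $uv$ is in no triangle.
Both $auvb'$ and $a'uvb$ are skew paths, and $u$ and $v$ see all their ends.
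If $w(v)\le12$, take either path and the sequence $u,v$. The savings are
$1,2$, contrary to Lemma~\ref{lem:red}. If $w(v)=13$ and a vertex $t$ of
weight $11$ sees $u$ and $v$, take one of the two paths that avoids $t$, and
the sequence $u,t,v$. The savings are at least $1,1,3$, again a
contradiction.

\medskip\noindent
\textbf{C2.} Extend such a segment to $v_0v_1\dots v_5$ along the large face
$f$, and let $q_2$ and $q_3$ be the third neighbours of $v_2$ and $v_3$. As
in (C1), the paths $v_0v_1v_2q_2$ and $q_3v_3v_4v_5$ are skew, and the inner
vertices of each see both its ends. The paths are disjoint. Indeed,
$q_2\ne q_3$ because $v_2v_3$ is in no triangle. Also, if
$q_2\in\{v_4,v_5\}$ or $q_3\in\{v_0,v_1\}$, then Lemma~\ref{lem:basic}(i)
gives a $(\le4)$-face that shares two consecutive edges with $f$, which is
impossible. Since $v_2$ also sees $q_3$ and $v_5$, the sequence
$v_2,v_1,v_3,v_4$ has savings at least $2,2,3,4$. This contradicts
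Lemma~\ref{lem:red}.

\medskip\noindent
\textbf{C3.} Let $xzp$ be a segment of the large face $f$ containing $xz$.
The edges $zp$ and $zy$ are opposite at $z$, so $pzy$ is skew. If $m=1$, let
$P=pzy$ and take the sequence $x,z$. If $m=2$, let $y'$ be the third
neighbour of $y$, which differs from $p$ by Lemma~\ref{lem:skew}. In this
case let $P=pzyy'$, which is skew because $zyy'$ lies on a large face, and
take the sequence $x,y,z$.

In both cases $x$ and $z$ see the two ends of $P$. So the vertices before
$z$ have weight $11$ and saving at least $1$, while $z$ has saving $1+m$.
Lemma~\ref{lem:red} gives $w(z)\ge12+m$.

Now suppose that equality holds, that $|f|=7$, and that a vertex
$t\notin\{x,p\}$ of $f$ has weight $11$. Then $t\ne z$, and $t$ sees $x$,
$z$ and $p$. By Lemma~\ref{lem:skew}, $t$ is neither $y$ nor an end of $P$.
Insert $t$ into the sequence just before $z$. Its saving is at least $1$,
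and that of $z$ becomes $2+m$, contrary to Lemma~\ref{lem:red}.

\medskip\noindent
\textbf{C4.} By Lemma~\ref{lem:weight}, $V\setminus\{x_1,x_2,x_3\}$ can be
coloured. Each $x_i$ has weight $11$, so it sees at most nine coloured
vertices and has at least two available colours. A triangle can be coloured
from lists of size at least two unless all three lists are the same pair.
Therefore:
\begin{itemize}
\item[$(*)$] in every colouring of $V\setminus\{x_1,x_2,x_3\}$, each $x_i$
sees nine coloured vertices, their colours are all different, and this set
of nine colours does not depend on $i$.
\end{itemize}
Let $y_i$ be the third neighbour of $x_i$, let $Y=\{y_1,y_2,y_3\}$, and let
$f_{ij}$ be the large face containing $x_ix_j$. Let $S_{ij}$ be the set of
vertices of $f_{ij}$, outside the segment $y_ix_ix_jy_j$, that are within
three steps of both $x_i$ and $x_j$ along $f_{ij}$. Then $|S_{ij}|\ge2$, and
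$|S_{ij}|=3$ if $|f_{ij}|=7$.

By $(*)$, $x_1$ sees exactly $w(x_1)$ vertices, so $y_1$ is the only vertex
that it sees along both $f_{12}$ and $f_{13}$. Hence $|Y|=3$, and $Y$,
$S_{12}$, $S_{13}$ are disjoint sets of coloured vertices seen by $x_1$. The
corresponding statements hold at $x_2$ and $x_3$. So the four sets $Y$,
$S_{12}$, $S_{13}$, $S_{23}$ are disjoint, and any two vertices of their
union are seen by a common $x_i$. Now $(*)$ gives
\[
3+|S_{12}|+|S_{13}|+|S_{23}|\le9,
\]
so no $f_{ij}$ is a $7$-face.

Finally, suppose that the vertex $b\in S_{12}$ has weight $11$. It sees the
uncoloured vertices $x_1$ and $x_2$, hence at most nine colours, so we can
change its colour. By $(*)$, $x_1$ no longer sees the old colour of $b$. But
$x_3$ still sees that colour: the path $x_3x_2y_2b$ is skew, so $x_3$ does
not see $b$. The new colouring violates $(*)$.
\end{proof}

In (C3), let $k$ be the size of the face opposite $xyz$ at $z$. The two
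remaining faces at $z$ are large, so $w(z)=9+\min(k,7)$, and the inequality
of (C3) says that $k\ge3+m$. We call $z$ \emph{tight} if $k=3+m$. Thus the
faces around a tight vertex are, in order, a $3$-face, a large face, a $4$-
or $5$-face, and a large face.

An edge between a large face and a small face $g$ is
\begin{itemize}
\item \emph{heavy} if both its ends are $3$-vertices of weight at most $12$;
\item \emph{light} if both its ends are $3$-vertices and it is not heavy
(so $g$ is a $5$-face);
\item \emph{mixed} if exactly one of its ends is a $3$-vertex and $g$ is a
$3$-face.
\end{itemize}
Edges of these three kinds are \emph{active}.

\begin{corollary}\label{cor}
The following hold.
\begin{enumerate}
\item Suppose that an edge of a $4$- or $5$-face $g$ joins two $3$-vertices
and is not active. Then $|g|=5$, both ends have weight $12$, and at each end
the face not containing the edge is large.
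\item Let $v_1v_2v_3v_4$ be a segment of a large face, with $v_1v_2$ heavy.
Then $v_2v_3$ lies on no small face. If $d(v_3)=3$, then $v_3v_4$ is not
active.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The other face containing the edge has size $5$ or $6$, so each end has
weight at most $3+4+5=12$. By (C1), neither end has weight $11$. Hence
equality holds in each term.

(ii) If $v_2v_3$ lies on a small face, then $v_2$ lies on two $5$-faces and
has weight $11$, so the edge $v_2v_1$ violates (C1). Now suppose that
$d(v_3)=3$ and that $v_3v_4$ is active, so $w(v_3)\le13$. If $v_1v_2$ lies
on a $3$-face, then $w(v_1)=w(v_2)=11$ and $v_1$ sees $v_2$ and $v_3$. If
$v_3v_4$ lies on a $3$-face, then $w(v_3)=11$ and $w(v_2)\le12$. In either
case the edge $v_2v_3$ violates (C1). Otherwise $v_3v_4$ is not mixed, so
$v_4$ is a $3$-vertex of weight at most $13$, which contradicts (C2).
\end{proof}

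\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We put charges with a negative sum on the vertices and faces of $G$, and
then move them so that none remains negative.

\paragraph{Initial charge.}
Let $\ch(v)=8d(v)-24$ for a vertex $v$, and $\ch(f)=4|f|-24$ for a face $f$.
With $F$ the set of faces, Euler's formula shows that the total is
\[
24\,(|E|-|V|-|F|)=-48 .
\]

\paragraph{Rules.}
Only small faces receive charge.

\medskip\noindent
\textbf{Rule R1.} \emph{A $(\ge4)$-vertex sends $2$ to each incident
$5$-face, $4$ to each incident $4$-face, and $4+2m$ to each incident
$3$-face with $m$ vertices of degree $3$. The last amount is lowered by $2$
if the vertex is tight.}

\medskip\noindent
\textbf{Rule R2.} \emph{Across each active edge, the large face sends to the
small face}
\begin{itemize}
\item \emph{$1$ if the edge is light;}
\item \emph{$1$ if it is mixed, doubled to $2$ if it has a tight end;}
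\item \emph{$2$ if it is heavy, doubled to $4$ if it lies on a cubic
$3$-face.}
\end{itemize}

\paragraph{Final charge of vertices.}
A $3$-vertex keeps its charge $0$. For the other vertices, recall that a
$(\le4)$-face is adjacent only to $(\ge6)$-faces, which receive nothing.

A $4$-vertex starts with $8$. If it lies on no $3$-face containing a
$3$-vertex, then it sends at most $4$ in total to any two consecutive faces,
and so at most $8$ altogether. Otherwise, let $m$ and $k$ be as in the
definition of tight vertices. The opposite face receives $\max(12-2k,0)$. So
the vertex sends $(2+2m)+(6-2m)=8$ if $k=3+m$, and at most
$(4+2m)+(4-2m)=8$ if $k\ge4+m$.

A vertex of degree $d\ge5$ sends at most $8$ in total to any two consecutive
faces. If $d\ge6$, it therefore sends at most $4d\le8d-24$. A $5$-vertex
starts with $16$. Either it lies on five $5$-faces and sends $10$, or one of
its faces receives nothing and the other four receive at most $16$ from it.

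\paragraph{Final charge of faces.}
We treat a face $f$ according to its size.

\paragraph{$f$ is a $3$-face.}
It needs $12$. Let $m$ be its number of $3$-vertices. If $m=3$, it receives
$4$ across each edge, and if $m=0$, it receives $4$ from each vertex.
Otherwise each $(\ge4)$-vertex of $f$ is an end of $m$ mixed edges of $f$.
This vertex and these edges together supply $2+4m$ if the vertex is tight,
and $4+3m$ if it is not. For $m=1$, the face thus receives at least $6+6$.
For $m=2$, it receives $10$ in this way and $2$ across its heavy edge.

\paragraph{$f$ is a $4$-face.}
It needs $8$, and two $(\ge4)$-vertices would supply this. By
Corollary~\ref{cor}(i), every edge of $f$ that joins two $3$-vertices is
active, and hence heavy. So $f$ receives $4+2+2$ if it has one
$(\ge4)$-vertex, and $2+2+2+2$ if it has none.

\paragraph{$f$ is a $5$-face.}
It needs $4$, and again two $(\ge4)$-vertices would supply this. Call an
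edge of $f$ \emph{idle} if it joins two $3$-vertices and is not active. By
Corollary~\ref{cor}(i), no two idle edges are consecutive, and an edge of
$f$ that lies between two idle edges is heavy.

If $f$ has one $(\ge4)$-vertex, this vertex sends $2$. Among the three edges
that avoid it, either two are active or the middle one is heavy, so they
bring at least $2$ more. If $f$ has no $(\ge4)$-vertex, then it has at most
two idle edges. So either it has at least four active edges, or it has three
and one of these is heavy. In both cases it receives at least $4$.

\paragraph{$f$ is a $6$-face.}
Its charge remains $0$.

\paragraph{$f$ is a large face.}
Divide the amount that $f$ sends across each active edge equally among those
ends of the edge that are $3$-vertices or tight. The \emph{load} of a vertex
of $f$ is the sum of its shares, so the loads add up to the amount sent by
$f$. A share equals $\frac12$ for a light edge, $2$ for an edge of a cubic
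$3$-face, and $1$ for any other active edge. We need three facts.
\begin{itemize}
\item[(a)] \emph{If a vertex gets shares from both its edges on $f$, then it
has weight $11$ and both edges are light.}

Such a vertex is not tight, since a tight vertex lies on only one $3$-face.
So it is a $3$-vertex on two small faces. These are $5$-faces and its weight
is $11$. By (C1), neither edge is heavy.

\item[(b)] \emph{A vertex of a cubic $3$-face has load $2$, and every other
vertex has load $0$, $\frac12$ or $1$.}

This follows from (a).

\item[(c)] \emph{If $v_0v_1v_2v_3$ is a segment of $f$ and $v_1v_2$ is
heavy, then $v_0$ and $v_3$ have load $0$.}

This follows from Corollary~\ref{cor}(ii), because every edge at a tight
vertex lies on a small face.
\end{itemize}

\paragraph{$f$ is a $7$-face.}
We must show that $f$ sends at most $4$. By (C4), it is adjacent to no cubic
$3$-face. So it sends at most $2$ across each edge, and all loads are at
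most $1$.

\emph{Suppose first that no tight vertex has positive load.} We claim that
any three consecutive vertices $u,v,t$ of $f$ have total load at most $2$.
If not, all three loads are positive and at least two of them equal $1$.
Then $u,v,t$ are $3$-vertices of weight at most $13$. By (c), none of them
is an end of a heavy edge of $f$. In particular, neither $uv$ nor $vt$ lies
on a $3$-face. A load of $1$ therefore comes from a mixed edge or from two
light edges, and either way the vertex has weight $11$. By symmetry we may
assume that $w(u)=11$. Then $w(v)=13$ by (C1), and so $w(t)=11$. As $t$ sees
$u$ and $v$, this contradicts (C1) and proves the claim.

Summing over the seven triples shows that $f$ sends at most $14/3$. The
amount sent is an integer, so it is at most $4$.

\emph{Suppose now that a tight vertex $z$ has positive load.} Let $xzp$ be
the segment of $f$ in which $xz$ is mixed. By (C3), only $x$ and $p$ can
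have weight $11$ on $f$. The edge $zp$ lies on a $4$- or $5$-face, so it is
not active, and $p$ is not a $3$-vertex on a $3$-face. The other edge of $f$
at $x$ is not active, by (a). Since every mixed edge has an end of degree
$3$ and weight $11$ on a $3$-face, $xz$ is the only mixed edge of $f$. By
(a) again, the active edges of $f$ are pairwise disjoint, so there are at
most three. If $f$ sent more than $4$, there would be exactly three, one of
them heavy. Six vertices of $f$ would then have positive load, contrary
to~(c).

\paragraph{$f$ is a $(\ge8)$-face.}
Each edge of $f$ that lies on a cubic $3$-face is the middle edge of a
segment of four vertices with loads $0,2,2,0$, by (b) and (c). Two such
segments could meet only in an end, and the second assertion of (C4) rules
this out. Every vertex outside these segments has load at most $1$. Hence
$f$ sends at most $|f|$, and $|f|\le4|f|-24$.

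\bigskip
All final charges are non-negative, yet they add up to $-48$. So $G$ does
not exist, and Theorem~\ref{thm} is proved.\qed

\begin{thebibliography}{9}

\bibitem{Bor}
O.~V. Borodin.
Solution of the Ringel problem on vertex-face coloring of planar graphs and
coloring of $1$-planar graphs.
\emph{Metody Diskret. Analiz.}, 41:12--26, 1984.

\bibitem{HKSS}
F.~Havet, D.~Kr\'al', J.-S. Sereni and R.~\v{S}krekovski.
Facial colorings using Hall's Theorem.
\emph{European J. Combin.}, 31:1001--1019, 2010.

\bibitem{HSS}
F.~Havet, J.-S. Sereni and R.~\v{S}krekovski.
$3$-facial coloring of plane graphs.
\emph{SIAM J. Discrete Math.}, 22:231--247, 2008. arXiv:cs/0607008.

\bibitem{HK}
M.~Hebdige and D.~Kr\'al'.
Third case of the Cyclic Coloring Conjecture.
\emph{SIAM J. Discrete Math.}, 30:525--548, 2016. arXiv:1501.06624.

\bibitem{HLS}
M.~Hor\v{n}\'ak, B.~Lu\v{z}ar and K.~\v{S}torgel.
$3$-facial edge-coloring of plane graphs.
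arXiv:2105.14856, 2021.

\bibitem{KMS}
D.~Kr\'al', T.~Madaras and R.~\v{S}krekovski.
Cyclic, diagonal and facial colorings.
\emph{European J. Combin.}, 26:473--490, 2005.

\bibitem{OP}
O.~Ore and M.~D. Plummer.
Cyclic coloration of plane graphs.
In \emph{Recent Progress in Combinatorics}, pages 287--293. Academic Press,
1969.

\end{thebibliography}
\end{document}
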